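\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A L\'evy--Erd\H{o}s--Hunt law for random multiplicative functions and the failure of the almost sure central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(x)$ be the summatory function of a Rademacher random multiplicative function. We prove that, almost surely, the set where $M(x)>0$ has logarithmic density $1/2$, with an error term which is a negative power of the logarithm. The same holds in the completely multiplicative model, although there the sum has mean $\lfloor x^{1/2}\rfloor$. In contrast, the almost sure central limit theorem fails: no deterministic normalization gives $M(x)$ a limiting logarithmic distribution other than the point mass at zero. The proof of the first result replaces the signs at large primes by Steinhaus variables and then twists these variables. As an application, we show that the constant $1/2$ in Kalmynin's conjecture on sums of Legendre symbols cannot be increased.
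\end{abstract}

\section{Introduction and main results}

Attach to the primes $p$ independent signs $f(p)$, each equal to $1$ or $-1$ with probability $1/2$. Let $f^*$ be the completely multiplicative function with these prime values. Let $f$ agree with $f^*$ on the squarefree integers and vanish elsewhere. Then $f$ is the \emph{Rademacher random multiplicative function}, proposed by Wintner \cite{Wi} as a model of the M\"obius function. The \emph{extended Rademacher function} $f^*$ models the Liouville function and real characters. Write
$$M(x)=\sum_{n\le x}f(n)\qquad\text{and}\qquad M^*(x)=\sum_{n\le x}f^*(n).$$

The \emph{logarithmic density} of a set $A\subset[1,\infty)$ is the limit of $(\log X)^{-1}\int_1^X\one_A(x)x^{-1}\dd x$ as $X\to\infty$. Upper and lower densities are defined similarly. A function $S$ has a \emph{limiting logarithmic distribution} if the law of $S(e^u)$, with $u$ uniform on $[0,U]$, converges weakly to a probability measure as $U\to\infty$. We ask how often a single realization of $M$ or $M^*$ is positive, and whether $M$ can be normalized so as to have such a distribution.

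\subsection{A brief review of earlier work}

For sums of independent random variables, both answers are classical. Erd\H{o}s and Hunt \cite{EH}, extending a statement of L\'evy, proved that a random walk with a continuous symmetric step distribution is almost surely (a.s.) positive on a set of times of logarithmic density $1/2$. This was a forerunner of the almost sure central limit theorem of Brosamler \cite{Br} and Schatte \cite{Sc}, see also \cite{LP}. That theorem gives a Gaussian limiting logarithmic distribution for almost every normalized path of a centred walk with finite variance.

On the arithmetic side the answers are conditional. Under the Riemann hypothesis and a bound for a negative moment of $\zeta'$ at the zeros, Ng \cite{Ng} obtained a limiting logarithmic distribution for $x^{-1/2}\sum_{n\le x}\mu(n)$. Humphries \cite{Hu}, assuming also linear independence of the ordinates of the zeros, studied the Liouville function and exhibited a negative bias. Numerically, its partial sums are negative with logarithmic density about $0.99988$, see \cite{BL}.

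Much is known about the size of $M$. Harper \cite{H20} proved that
\begin{equation}\label{eq:first}
\E|M(x)|\asymp x^{1/2}(\log\log x)^{-1/4}.
\end{equation}
For the Steinhaus model, in which the prime values are uniform on the unit circle, Gorodetsky and Wong \cite{GW} established convergence in distribution at this scale. The largest a.s.\ fluctuations of $M$ have size $x^{1/2}(\log\log x)^{1/4+o(1)}$, by the lower bound of \cite{H23} and the upper bounds of \cite{DP,Ve}. Buraczewski and Iksanov \cite{BI2} proved a self-normalized law of the iterated logarithm and showed that the quadratic variation appearing in it has no deterministic equivalent. The low moments of $M^*$ are studied in \cite{AGH}.

The results on signs are weaker. Aymone, Heap and Zhao \cite{AHZ} proved that $M$ changes sign infinitely often a.s., and weighted versions are given in \cite{Ay,AX}. Geis and Hiary \cite{GH} made this quantitative. Recently, Gou and Xu \cite{GX} obtained an a.s.\ lower bound of order $\log\log x$ for the number of sign changes up to $x$. The probability that $M^*$ stays nonnegative is estimated in \cite{Ka2,AX}. To our knowledge, it was not known in either model whether the positivity set has a logarithmic density, or even a positive lower logarithmic density.

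\subsection{Main results}

Our first theorem is the analogue of the L\'evy--Erd\H{o}s--Hunt law.

\begin{theorem}\label{thm:half}
There is an absolute constant $c>0$ such that, for $S=M$ and for $S=M^*$,
$$\frac1{\log X}\int_1^X\one_{\{S(x)>0\}}\frac{\dd x}x=\frac12+O\big((\log X)^{-c}\big),\quad X\to\infty\quad\text{a.s.}$$
The same holds with $\{S(x)<0\}$ in place of $\{S(x)>0\}$.
\end{theorem}

The squares give $\E M^*(x)=\lfloor x^{1/2}\rfloor$. Nevertheless, unlike the Liouville function, the random model has no bias. Theorem~\ref{thm:half} also shows that, a.s., both signs occur in $[X,X\exp((\log X)^{1-c/2})]$ for all large $X$.

For the values themselves, the analogy with random walks breaks down.

\begin{theorem}\label{thm:fail}
{\rm (a)} Almost surely, for every $K>0$, the set of $x\ge3$ with $|M(x)|>Kx^{1/2}(\log\log x)^{-1/4}$ has upper logarithmic density $1$.

{\rm (b)} Let $b:[1,\infty)\to(0,\infty)$ be deterministic and measurable. Almost surely, either $M/b$ has no limiting logarithmic distribution, or this distribution is the point mass at $0$.
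\end{theorem}

Theorem~\ref{thm:half} is a special case of a symmetry property of weighted sums. For $h:\R\to\R$, let $\osc_\delta h(v)$ be the oscillation of $h$ on $(v-\delta,v+\delta)$. Call a Borel function $h$ \emph{admissible} if it is not almost everywhere zero and there are $\kappa\in\R$ and $a\in(0,1]$ such that
\begin{equation}\label{eq:adm}
h=\kappa\one_{[0,\infty)}+h_0,\qquad |h_0(v)|\ll e^{-a|v|},\qquad \int_\R\osc_\delta h(v)\dd v\ll\delta^a\quad(0<\delta\le1).
\end{equation}
The last bound then holds in any bounded range of $\delta$. Put
$$g_h(u)=\sum_{n\ge1}\frac{f(n)}{n^{1/2}}\,h(u-\log n).$$
When $\kappa=0$, define $g_h^*$ in the same way with $f^*$ in place of $f$. These series converge in $L^2$, see Lemmas~\ref{lem:L2} and~\ref{lem:star}, and we take jointly measurable versions. For example, if $\sigma\le1/2$ and $h(v)=e^{(\sigma-1/2)v}\one_{[0,\infty)}(v)$, then $g_h(\log x)=x^{\sigma-1/2}\sum_{n\le x}f(n)n^{-\sigma}$.

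\begin{theorem}\label{thm:sym}
Let $h$ be admissible. Let $g=g_h$, or let $\kappa=0$ and $g=g_h^*$. There is $c=c(h)>0$ with the following properties.

{\rm (a)} Uniformly in $u\ge1$ and $w\ge0$,
$$\big|\PP\{g(u)>w\}-\PP\{g(u)<-w\}\big|+\PP\{g(u)=0\}\ll u^{-c}.$$

{\rm (b)} For each deterministic measurable function $w\ge0$, almost surely, as $U\to\infty$,
$$\Big|\int_0^U\big(\one_{\{g(u)>w(u)\}}-\one_{\{g(u)<-w(u)\}}\big)\dd u\Big|+\int_0^U\one_{\{g(u)=0\}}\dd u=O(U^{1-c}).$$
\end{theorem}

There is an arithmetic consequence. Put $L(\alpha,p)=\sum_{n\le\alpha p}\big(\frac np\big)$. Kalmynin \cite{Ka1} conjectured that, for each $\alpha\in[0,1/2]$, the primes with $L(\alpha,p)\ge0$ have lower relative density at least $1/2$. He proved this for several rational $\alpha$ and for $\alpha$ near $1/3$. In his numerical examples the proportion exceeds $3/4$.

\begin{corollary}\label{cor:leg}
There is an absolute constant $c>0$ such that, for $0<\alpha\le1/3$, the upper and lower relative densities of the primes with $L(\alpha,p)\ge0$ are both $1/2+O((\log(1/\alpha))^{-c})$.
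\end{corollary}

Thus the conjectured constant cannot be increased, and the conjecture holds up to an error which vanishes as $\alpha\to0$. We do not determine the sign of this error, so the conjecture itself remains open. No exponent $c$ in this paper has been optimized.

\subsection{Comments on the proofs}

\paragraph{A twist of the large primes.}
The law of a Steinhaus function is preserved when its prime values are multiplied by $p^{i\tau}$. Suppose that only the values at $p>y$ are twisted, and that $|\tau|\log y$ is small. Then a sum of length $e^u$ is essentially multiplied by $e^{i\tau u}$. If $\log y$ is much smaller than $u$, we can therefore reverse the sign of the sum. We can also rotate the sums at two typical points $u_1,u_2$ almost independently.

Random signs have no such invariance. This difficulty is pointed out, in the context of short intervals, in \cite[Section~1.4]{HSX}, see also \cite{ZZ}. We show that the signs at the large primes may be replaced by Steinhaus variables, once the frequencies near zero have been removed. No Gaussian limit is needed, and all errors are negative powers of $u=\log x$. This is what makes them summable over dyadic values of $u$.

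\paragraph{Exceptional scales.}
The mean square of $x^{-1/2}M(x)$ is governed by a positive martingale, which resembles the critical additive martingale $W_n$ of a branching random walk. A\"id\'ekon and Shi \cite{AS} proved that $n^{1/2}W_n$ converges in probability while its a.s.\ upper limit is infinite. Proposition~\ref{prop:mean} is an arithmetic counterpart of the second fact. We derive it from optional stopping and a lower bound of Harper \cite{H23}.

\paragraph{Outline.}
{\sc Symmetry} (Sections~\ref{sec:sym}--\ref{sec:anti}). Theorem~\ref{thm:sym} follows from an approximate rotation invariance and an anti-concentration bound. For the latter we condition on all but the largest primes, as in \cite{H23}, and bound the conditional variance from below by a truncated second moment argument in the style of \cite{Ki,ABH,Be}.

{\sc Absence of a limiting distribution} (Section~\ref{sec:fail}). This part does not use the symmetry results. Corollary~\ref{cor:leg} is proved in Section~\ref{sec:leg}.

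\paragraph{Notation.}
The largest prime factor of $n$ is $P(n)$, with $P(1)=1$. We put $\F_z=\sigma(f(p):p\le z)$ and
$$F_z(s)=\prod_{p\le z}\big(1+f(p)p^{-1/2-s}\big).$$
The letter $c$ denotes positive constants which may change from line to line. Constants may depend on $h$ and on other parameters declared fixed.

\section{Proof of Theorems~\ref{thm:half} and~\ref{thm:sym}}\label{sec:sym}

Fix an admissible $h$ and write $g=g_h$. The parameter $T$ is large. The two main ingredients are stated now and proved in Sections~\ref{sec:rot} and~\ref{sec:anti}.

\begin{proposition}\label{prop:rot}
There are $\gamma>0$ and, for each large $T$, complex random variables $A(u)$, $u\in[T,2T]$, with the following property. If $\Phi\in C^3(\R^2)$ and its partial derivatives of order at most $3$ are bounded by $1$, then
$$\E\Phi\big(g(u_1),g(u_2)\big)=\E\Phi\big(\re(e^{i\tau u_1}A(u_1)),\re(e^{i\tau u_2}A(u_2))\big)+O(T^{-\gamma}),$$
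uniformly in $\Phi$, in $u_1,u_2\in[T,2T]$ and in $0\le\tau\le\tau_0:=T^{-19/20}$.
\end{proposition}

\begin{proposition}\label{prop:anti}
For each fixed $\delta>0$ there is $c>0$ such that $\PP\{|g(u)-w|\le T^{-\delta}\}\ll T^{-c}$, uniformly in $u\in[T,2T]$ and $w\in\R$.
\end{proposition}

We also need two elementary lemmas. The variables $f(n)$ with squarefree $n$ are orthonormal, so the first lemma bounds second moments of $g$ and of its subsums.

\begin{lemma}\label{lem:L2}
For $v\in\R$ and $s>0$,
\begin{equation}\label{eq:tail}
\sum_{\log n\ge v+s}n^{-1}h(v-\log n)^2\ll e^{-2as}.
\end{equation}
For $v\ge0$ and $s\in\R$,
\begin{equation}\label{eq:incr}
\sum_{n\ge1}n^{-1}\big(h(v+s-\log n)-h(v-\log n)\big)^2\ll|s|^a+|s|+e^{-av/2}.
\end{equation}
\end{lemma}

\begin{proof}
The sum of $1/n$ over any unit interval of values of $\log n$ is $O(1)$. Together with \eqref{eq:adm}, this gives \eqref{eq:tail} and bounds the sum in \eqref{eq:incr} by $O(1+|s|)$. We may thus assume that $|s|\le1$ and $v\ge2$.

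If $n\le e^{v/2}$, both arguments of $h$ are nonnegative, so $\kappa$ cancels. These $n$ contribute $O(e^{-av})$. For $n>e^{v/2}$, put $\delta=|s|+2e^{-v/2}$. As $h$ is bounded, the $n$th term is $\ll\int_{\log n}^{\log(n+1)}\osc_\delta h(v-t)\dd t$. These terms sum to $O(\delta^a)$.
\end{proof}

\begin{lemma}\label{lem:star}
Suppose that $\kappa=0$. Then $h^*(v):=\sum_{d\ge1}d^{-1}h(v-2\log d)$ is admissible, and $g_h^*(u)=g_{h^*}(u)$ a.s.\ for each $u$.
\end{lemma}

\begin{proof}
If $n=md^2$ with $m$ squarefree, then $f^*(n)=f(m)$. For fixed $u$, we have $\sum_dd^{-1}|h(u-\log(md^2))|\ll_um^{-a}$. Dominated convergence in $\ell^2$ now gives the convergence of $g_h^*(u)$ in $L^2$ and the identity.

Clearly $|h^*(v)|\ll e^{-a|v|}$ for $v\le0$. For $v\ge0$, we compare $h^*(v)$ with
$$\int_1^\infty h(v-2\log t)\frac{\dd t}t=\kappa^*+O(e^{-av}),\qquad \kappa^*:=\frac12\int_\R h.$$
Put $D=\lceil e^{v/4}\rceil$. The ranges $d<D$ and $t<D$ contribute $O(e^{-av/2})$. For $d\ge D$, the $d$th term differs from the integral over $[d,d+1]$ by at most $\int_d^{d+1}\osc_{3/D}h(v-2\log t)\,t^{-1}\dd t+O(d^{-2})$. Hence $h^*(v)=\kappa^*+O(e^{-av/4})$.

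Next, let $0<\delta\le1$ and $V=1+\log(1/\delta)$. By the preceding bounds, the integral of $\osc_\delta h^*$ over $|v|>V$ is $O(\delta^{a/4})$. In the integral over $|v|\le V$, the terms with $d\le e^V$ contribute $O(V\delta^a)$, and the others contribute $\ll Ve^{aV}\sum_{d>e^V}d^{-1-2a}\ll V\delta^a$. Thus \eqref{eq:adm} holds for $h^*$ with exponent $a/4$.

Finally, for $0<\re s<a$, the two-sided Laplace transform of $h^*$ is $\zeta(1+2s)$ times that of $h$. So $h^*$ is not almost everywhere zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Lemma~\ref{lem:star} and Fubini's theorem, it is enough to treat $g=g_h$. For $w\ge0$, let $s_w(x)=\one_{\{x>w\}}-\one_{\{x<-w\}}$. Convolve $s_w$ with a fixed smooth even probability density, rescaled to have support in $[-\eta,\eta]$, where $\eta=T^{-\gamma/4}$. The resulting function $\varphi_w$ is odd, nondecreasing and bounded by $1$, and its $j$th derivative is $O(\eta^{-j})$. It equals $s_w$ at distance more than $\eta$ from $\pm w$. Proposition~\ref{prop:anti} gives
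\begin{equation}\label{eq:smooth}
\E|s_w(g(u))-\varphi_w(g(u))|\ll T^{-c},\qquad u\in[T,2T].
\end{equation}

(a) Take $T=u$ and apply Proposition~\ref{prop:rot} twice, with $\tau=0$ and with $\tau=\pi/u$. Up to $O(\eta^{-3}T^{-\gamma})=O(T^{-\gamma/4})$, the number $\E\varphi_w(g(u))$ equals both $\E\varphi_w(\re A(u))$ and its negative. By \eqref{eq:smooth}, $\E s_w(g(u))\ll u^{-c}$. The bound for $\PP\{g(u)=0\}$ is contained in Proposition~\ref{prop:anti}.

(b) Put $X(u)=s_{w(u)}(g(u))$. For $u_1,u_2\in[T,2T]$, define $\chi_j(\theta)=\varphi_{w(u_j)}(\re(e^{i\theta}A(u_j)))$. We use \eqref{eq:smooth} and average Proposition~\ref{prop:rot} over $\tau$ to get
$$\E[X(u_1)X(u_2)]=\E\Big[\frac1{\tau_0}\int_0^{\tau_0}\chi_1(\tau u_1)\chi_2(\tau u_2)\dd\tau\Big]+O(T^{-c}).$$
Each $\chi_j$ is smooth, satisfies $\chi_j(\theta+\pi)=-\chi_j(\theta)$, and has total variation at most $4$ on $[0,2\pi]$. Its mean is therefore zero, and its $m$th Fourier coefficient has modulus at most $1/|m|$. Since $\min(1,x^{-1})\le x^{-1/2}$, the average over $\tau$ is
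$$\ll\sum_{m,m'\ne0}|mm'|^{-1}\big(\tau_0|mu_1+m'u_2|\big)^{-1/2}.$$
The integral of $|mu_1+m'u_2|^{-1/2}$ over $[T,2T]^2$ is $O(T^{3/2}\max(|m|,|m'|)^{-1/2})$. Also, $\sum|mm'|^{-5/4}<\infty$ and $\tau_0T=T^{1/20}$. Hence, for some $c_1\in(0,1)$,
$$\int_T^{2T}\!\!\int_T^{2T}\big|\E[X(u_1)X(u_2)]\big|\dd u_1\dd u_2\ll T^{2-c_1}.$$
In particular, $\E|\int_JX|\ll T^{1-c_1/2}$ for every interval $J\subset[T,2T]$. Cutting $[T,2T]$ into $\lceil T^{c_1/4}\rceil$ equal intervals and using $|X|\le1$, we obtain
$$\E\sup_{T\le U\le2T}\Big|\int_T^UX(u)\dd u\Big|\ll T^{1-c_1/4}.$$
By Markov's inequality and the Borel--Cantelli lemma, a.s.\ the supremum is at most $T^{1-c_1/8}$ for all large $T=2^r$. Summation over $r$ bounds the first integral in (b). The second is handled in the same way, since $\E\int_T^{2T}\one_{\{g(u)=0\}}\dd u\ll T^{1-c}$.
\end{proof}

Theorem~\ref{thm:half} is the case $h(v)=e^{-v/2}\one_{[0,\infty)}(v)$, $w=0$ of part (b).

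\section{Proof of Proposition~\ref{prop:rot}}\label{sec:rot}

{\sc Plan of the proof.} We remove the high frequencies in Step 1 and the low frequencies in Step 2. In Step 3 the large primes are given Steinhaus values, and in Step 4 these values are twisted.

Besides Mertens' estimates, we use the following consequence of the prime number theorem. For $100\le z\le z'$, $\sigma\ge0$ and $0<|t|\le(\log z)^2$,
\begin{equation}\label{eq:pnt}
\Big|\sum_{z<p\le z'}p^{-1-\sigma-it}\Big|\ll\frac1{|t|\log z}.
\end{equation}
For $\sigma=0$ this is contained in Number Theory Result~2 of \cite{H23}. Partial summation gives the general case.

Put
$$Y=e^{3T},\qquad y=\exp(T^{9/10}),\qquad L=T^{1/1000}.$$
For a function $k$, define the finite sum
$$G[k](u)=\sum_{P(n)\le Y}f(n)n^{-1/2}k(u-\log n).$$
Write $\widehat k(t)=\int k(v)e^{-itv}\dd v$. Fix a real even Schwartz function $\phi$ such that $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ outside $[-2,2]$, and put $\phi_\lambda(v)=\lambda\phi(\lambda v)$. We decompose
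$$h=(h-h*\phi_L)+h*\phi_{1/L}+k,\qquad k:=h*(\phi_L-\phi_{1/L}).$$
All estimates below are uniform in $u\in[T,2T]$.

\medskip\noindent{\sc Step 1.}
If $P(n)>Y$, then $\log n>u+T$. So \eqref{eq:tail} gives $\E(g(u)-G[h](u))^2\ll e^{-2aT}$. Since $\int\phi_L=1$, Minkowski's inequality and \eqref{eq:incr} give
$$\big(\E\,G[h-h*\phi_L](u)^2\big)^{1/2}\ll\int_\R|\phi_L(s)|\big(|s|^a+|s|+e^{-aT/2}\big)^{1/2}\dd s\ll L^{-a/2}.$$

\medskip\noindent{\sc Step 2.}
Put $h_T=\kappa\one_{[0,3T]}+h_0$. For $v\le2T$, the rapid decay of $\phi$ gives $((h-h_T)*\phi_{1/L})(v)\ll T^{-2}$. As $\prod_{p\le Y}(1+1/p)\ll T$, replacing $h$ by $h_T$ in $G[h*\phi_{1/L}](u)$ causes an error with second moment $O(T^{-3})$. By Fourier inversion,
$$G[h_T*\phi_{1/L}](u)=\frac1{2\pi}\int_{|t|\le2/L}F_Y(it)\,\widehat{h_T}(t)\,\widehat\phi(Lt)\,e^{iut}\dd t,$$
and here $|\widehat{h_T}(t)|\ll\min(T,1/|t|)$.

Let $\ell$ run through the numbers $2^jL\le T$, $j\ge0$. Put $D_\ell=\{1/\ell<|t|\le2/\ell\}$, except that $D_\ell=\{|t|\le2/\ell\}$ for the largest $\ell$. Fix $\ell$ and set $z=e^\ell$. Write the integral over $D_\ell$ as $F_z(0)R_\ell$, which is possible because $F_z(0)>0$.

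For $t\in D_\ell$,
$$\E\Big|\frac{F_z(it)}{F_z(0)}\Big|^2=\prod_{p\le z}\E\Big[1+\frac{2f(p)p^{-1/2}(\cos(t\log p)-1)}{(1+f(p)p^{-1/2})^2}\Big]=\prod_{p\le z}\Big(1+O\Big(\frac{(t\log p)^2}p\Big)\Big)\ll1.$$
The ratio $F_Y/F_z$ is independent of $\F_z$, and
$$\E\big[(F_Y/F_z)(it)\,\overline{(F_Y/F_z)(it')}\big]=K(t-t'),\qquad K(s):=\prod_{z<p\le Y}(1+p^{-1-is}).$$
For $0<|s|\le4/\ell$, use Mertens' estimate in the range $\log p\le\min(3T,4/|s|)$ and \eqref{eq:pnt} in the remaining range. This gives $|K(s)|\ll\ell^{-1}\min(T,1/|s|)$. Conditioning on $\F_z$ and applying the Cauchy--Schwarz inequality, we find that
$$\E|R_\ell|^2\ll\ell^2\iint_{D_\ell^2}|K(t-t')|\dd t\dd t'\ll\log T.$$
On the other hand, $\E F_z(0)^{1/2}\le\prod_{p\le z}(1-1/(8p))\ll\ell^{-1/8}$. By H\"older's inequality,
$$\E|F_z(0)R_\ell|^{2/5}\le\big(\E F_z(0)^{1/2}\big)^{4/5}\big(\E|R_\ell|^2\big)^{1/5}\ll\ell^{-1/10}\log T.$$
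We sum over $\ell$ and combine this with Step 1 to conclude that
\begin{equation}\label{eq:band}
\E\min\big(1,|g(u)-G[k](u)|\big)\ll T^{-c}.
\end{equation}

\medskip\noindent{\sc Step 3.}
Define
\begin{equation}\label{eq:H}
H(s)=\frac\kappa s+\int_\R h_0(v)e^{-sv}\dd v,\qquad|\re s|<a,\ s\ne0.
\end{equation}
The function $\phi_L-\phi_{1/L}$ has integral zero, so its primitive is a Schwartz function. Hence $k$ is integrable, with $\widehat k(t)=H(it)(\widehat\phi(t/L)-\widehat\phi(Lt))$.

The function $q=\pi^{-1}\widehat k\,\one_{(0,\infty)}$ is smooth and supported in $[1/L,2L]$, and $q^{(j)}\ll L^{j+1}$ for $j=0,1,2$. Since $k$ is real, $k=\re k_+$, where
\begin{equation}\label{eq:kplus}
k_+(v):=\int q(t)e^{itv}\dd t\ll L^4(1+|v|)^{-2}.
\end{equation}

For a family $\xi=(\xi_p)_{y<p\le Y}$ of complex numbers of modulus one, put
$$Z_\xi(t)=\prod_{y<p\le Y}(1+\xi_pp^{-1/2-it}),\qquad A_\xi(u)=\int F_y(it)Z_\xi(t)q(t)e^{iut}\dd t.$$
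If $\xi_p=f(p)$ for all these $p$, then $\re A_\xi(u)=G[k](u)$. Let $\omega=(\omega_p)$ be independent variables, uniform on the unit circle and independent of $f$. We define $A(u)=A_\omega(u)$ and claim that
\begin{equation}\label{eq:swap}
\E\Phi\big(G[k](u_1),G[k](u_2)\big)=\E\Phi\big(\re A(u_1),\re A(u_2)\big)+O(T^{-c}).
\end{equation}

For complex $w$ with $|w|\le2^{-1/2}$, we have $\E|1+f(p)w|=1+(|w|^2-\re w^2)/4+O(|w|^3)$. Using \eqref{eq:pnt} for the primes above $e^L$, we obtain, for $t\in[1/L,2L]$,
$$\E|F_y(it)|\ll\exp\Big(\frac14\sum_{p\le y}\frac{1-\cos(2t\log p)}p\Big)\ll(TL)^{1/4}.$$
Thus $B:=\int|F_y(it)q(t)|\dd t$ has mean $O(T^{0.26})$, and $\PP\{B>T^{0.3}\}\ll T^{-0.04}$. We condition on $\F_y$ and assume that $B\le T^{0.3}$.

We use an interpolated form of Lindeberg's replacement method. Let $\nu_1$ and $\nu_0$ be the uniform laws on $\{\pm1\}$ and on the unit circle. Under $\E_\lambda$, let the $\xi_p$ be independent with law $\lambda\nu_1+(1-\lambda)\nu_0$. With $\Psi(\xi)=\Phi(\re A_\xi(u_1),\re A_\xi(u_2))$, the product rule gives
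\begin{equation}\label{eq:deriv}
\frac{\mathrm d}{\mathrm d\lambda}\E_\lambda\Psi=\E_\lambda\sum_{y<p\le Y}\Delta_p,
\end{equation}
where $\Delta_p$ is the integral of $\Psi$ in the coordinate $\xi_p$ with respect to $\nu_1-\nu_0$.

Write $A_\xi(u_j)=C_{p,j}+\xi_pD_{p,j}$, with $C_{p,j}$ and $D_{p,j}$ not depending on $\xi_p$. Put
$$\Gamma=\int|F_y(it)Z_\xi(t)q(t)|\dd t,\qquad \widetilde D_{p,j}=\int F_y(it)Z_\xi(t)q(t)e^{iu_jt}p^{-1/2-it}\dd t.$$
Omitting the factor at $p$ multiplies $Z_\xi(t)$ by $1+O(p^{-1/2})$. Therefore
$$D_{p,j}\ll p^{-1/2}\Gamma,\qquad D_{p,j}=\widetilde D_{p,j}+O(p^{-1}\Gamma).$$
Both $\nu_0$ and $\nu_1$ are centred, and
$$\int\re(\xi D)\re(\xi D')\,(\nu_1-\nu_0)(\mathrm d\xi)=\tfrac12\re(DD'),\qquad D,D'\in\mathbb C.$$
Expand $\Phi$ to second order at $(\re C_{p,1},\re C_{p,2})$. Then replace $C_{p,j}$ by $A_\xi(u_j)$ and $D_{p,j}$ by $\widetilde D_{p,j}$. The outcome is
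$$\Delta_p=\frac14\sum_{j,l=1}^2(\partial_j\partial_l\Phi)\big(\re A_\xi(u_1),\re A_\xi(u_2)\big)\re\big(\widetilde D_{p,j}\widetilde D_{p,l}\big)+O\big(p^{-3/2}(\Gamma^2+\Gamma^3)\big).$$
The derivatives of $\Phi$ no longer depend on $p$, so we can exploit cancellation in the sum over primes. By \eqref{eq:pnt},
$$\Big|\sum_{y<p\le Y}\widetilde D_{p,j}\widetilde D_{p,l}\Big|\le\Gamma^2\sup_{2/L\le s\le4L}\Big|\sum_{y<p\le Y}p^{-1-is}\Big|\ll\Gamma^2LT^{-9/10}.$$
Minkowski's inequality yields
$$\E_\lambda\Gamma^2\le B^2\prod_{y<p\le Y}(1+1/p)\ll T^{0.7},\qquad \E_\lambda\Gamma^4\le B^4\prod_{y<p\le Y}(1+O(1/p))\le T^{O(1)}.$$
So the derivative in \eqref{eq:deriv} is $\ll LT^{-0.2}+y^{-1/2}T^{O(1)}$. Integration over $\lambda\in[0,1]$ proves \eqref{eq:swap}.

\medskip\noindent{\sc Step 4.}
Put $\omega'_p=\omega_pp^{i\tau}$. The processes $A_{\omega'}$ and $A$ have the same law. Write each squarefree $n$ with $P(n)\le Y$ as $n=mr$, where $m=m(n)$ is the product of the prime factors of $n$ not exceeding $y$. With $\omega(r)=\prod_{p\mid r}\omega_p$,
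$$A_{\omega'}(u)-e^{i\tau u}A(u)=\sum_n\frac{f(m)\omega(r)}{n^{1/2}}\big(r^{i\tau}-e^{i\tau u}\big)k_+(u-\log n).$$
The variables $f(m)\omega(r)$ are orthonormal, and $|r^{i\tau}-e^{i\tau u}|\le\tau(\log m+|u-\log n|)$. Expanding the square shows that
$$\sum_{n\le x}\Big(\sum_{p\mid n,\ p\le y}\log p\Big)^2\ll x(\log y)^2,\qquad x\ge1.$$
We split the range of $\log n$ into unit intervals and use \eqref{eq:kplus}. This gives
$$\E|A_{\omega'}(u)-e^{i\tau u}A(u)|^2\ll\tau^2L^8(\log y)^2\le T^{-0.09}.$$
Together with \eqref{eq:band} and \eqref{eq:swap}, this proves Proposition~\ref{prop:rot}.\qed

\section{Proof of Proposition~\ref{prop:anti}}\label{sec:anti}

We keep the notation $Y=e^{3T}$ and $G[h]$. For finitely many real numbers $c_p$, not all zero, the Berry--Esseen theorem gives
\begin{equation}\label{eq:BE}
\sup_{w\in\R}\PP\Big\{\Big|\sum_pc_pf(p)-w\Big|\le l\Big\}\ll\frac{l+\max_p|c_p|}{(\sum_pc_p^2)^{1/2}}.
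\end{equation}
To apply this conditionally, we need a lower bound for a random variance which fails with probability $O(T^{-c})$. It comes from the next lemma.

\begin{lemma}\label{lem:euler}
Fix an integer $N\ge12$ and an interval $J\subset[1,2]$ of positive length, and put $\sigma=T^{-1+1/N}$. With probability $1-O(T^{-c})$,
$$\int_J|F_Y(\sigma+it)|^2\dd t\gg T^{1-6/N}.$$
\end{lemma}

\begin{proof}
Put $\beta=(\log T)/N$. For $2\le j\le N-3$, let $\mathcal P_j$ be the set of primes with $e^{j\beta}<\log p\le e^{(j+1)\beta}$, and put
$$X_j(t)=\sum_{p\in\mathcal P_j}f(p)p^{-1/2-\sigma}\cos(t\log p),\qquad X=\sum_jX_j.$$
Let $R(t)$ be the same sum over the primes $p\le Y$ lying in none of the $\mathcal P_j$. By \eqref{eq:pnt}, the quadratic terms in the expansion of the logarithm have a bounded sum. Hence
\begin{equation}\label{eq:logF}
\log|F_Y(\sigma+it)|=X(t)+R(t)+O(1),\qquad t\in J.
\end{equation}

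We have $\sum_{p\in\mathcal P_j}1/p=\beta+O(e^{-\beta})$ and $\sigma\sum_{p\in\mathcal P_j}(\log p)/p\ll e^{-\beta}$. Together with \eqref{eq:pnt} and $\log\cosh x=x^2/2+O(x^4)$, this shows that, for $|\lambda|,|\lambda'|\le3$ and $t,t'\in J$,
\begin{equation}\label{eq:mgf}
\log\E e^{\lambda X_j(t)+\lambda'X_j(t')}=\frac{\lambda^2+\lambda'^2}4\,\beta+\frac{\lambda\lambda'}2\,C_j(t-t')+O(e^{-\beta}),
\end{equation}
where $C_j(s)=\sum_{p\in\mathcal P_j}p^{-1}\cos(s\log p)\ll(|s|e^{j\beta})^{-1}$.

Let $\eta=1/(4N)$, and define
$$\Lambda_j(t)=e^{2X_j(t)-\beta}\one_{\{X_j(t)\le(1+\eta)\beta\}},\qquad\Theta=\int_J\prod_j\Lambda_j(t)\dd t.$$
By \eqref{eq:mgf}, $\E e^{2X_j(t)-\beta}=1+O(e^{-\beta})$. The indicator removes from this expectation at most
$$\E e^{(2+2\eta)X_j(t)-\beta-2\eta(1+\eta)\beta}\ll e^{-\eta^2\beta}.$$
Since the blocks are independent, $\E\Theta=|J|+O(e^{-\eta^2\beta})$.

For the second moment we have the two bounds
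$$\E[\Lambda_j(t)\Lambda_j(t')]\le\exp\big(2C_j(t-t')+O(e^{-\beta})\big),\qquad\E[\Lambda_j(t)\Lambda_j(t')]\ll e^{(1+2\eta)\beta}.$$
The first follows from \eqref{eq:mgf}, and the second from $\Lambda_j\le e^{(1+2\eta)\beta}$. As $j\ge2$, the first bound shows that the pairs with $|t-t'|\ge e^{-\beta}$ contribute at most $|J|^2+O(e^{-\beta})$ to $\E\Theta^2$.

For any other pair, let $m$ be the number of indices $j$ with $|t-t'|<e^{-j\beta}$. Then $|t-t'|<e^{-(m+1)\beta}$. Use the second bound for these $m$ indices and the first for the rest. The pairs with a given $m$ contribute
$$\ll e^{-(m+1)\beta+(1+2\eta)m\beta}\le e^{-\beta/2}.$$
Thus $\operatorname{Var}\Theta\ll e^{-\eta^2\beta}$. By Chebyshev's inequality, with probability $1-O(T^{-c})$,
$$\int_Je^{2X(t)}\dd t\ge e^{(N-4)\beta}\Theta\ge e^{(N-4)\beta}|J|/2.$$

Let $\overline R$ be the mean of $R$ under the probability measure on $J$ proportional to $e^{2X(t)}\dd t$. Given the signs in the blocks, $\overline R$ is a Rademacher sum with variance at most $4\beta+O(1)$. By Hoeffding's inequality, $\PP\{\overline R<-\beta\}\ll e^{-\beta/8}$. Finally, \eqref{eq:logF} and Jensen's inequality give $\int_J|F_Y(\sigma+it)|^2\dd t\gg e^{2\overline R}\int_Je^{2X(t)}\dd t$, and the lemma follows.
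\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anti}]
Fix an integer $N\ge\max(12,6/\delta)$, and let $\sigma$ be as in Lemma~\ref{lem:euler}.

\medskip\noindent{\sc Step 1.}
For $0<\re s<a$, the function $H$ in \eqref{eq:H} is the Laplace transform of $h$. So it is analytic and not identically zero. We can thus choose $J\subset[1,2]$ such that $|H(\sigma+it)|\gg1$ for $t\in J$ and all large $T$. The Laplace transform of $G[h]$ is $F_YH$. By Plancherel's theorem and Lemma~\ref{lem:euler}, with probability $1-O(T^{-c})$,
$$\int_\R G[h](v)^2e^{-2\sigma v}\dd v\gg T^{1-6/N}.$$
The range $v<0$ contributes $O(1)$ in expectation, by \eqref{eq:tail}. So does the range $v>T/4$, because $\E\,G[h](v)^2\ll T$ and $\sigma T=T^{1/N}$. Also, $\E\int_0^{T/4}(g-G[h])^2\ll1$ by \eqref{eq:tail}. Markov's inequality shows that, with probability $1-O(T^{-c})$,
\begin{equation}\label{eq:ms}
\frac1T\int_0^{T/4}g(v)^2\dd v\gg T^{-6/N}.
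\end{equation}

\medskip\noindent{\sc Step 2.}
Let $\widetilde g(v)$ be the part of $g(v)$ with $\log n\le v+T/8$. By \eqref{eq:tail},
\begin{equation}\label{eq:trunc}
\E\big(g(v)-\widetilde g(v)\big)^2\ll e^{-aT/4}.
\end{equation}
Let $\mathcal Q$ be the set of primes with $0\le u-\log p<T/4$. They all exceed $e^{3T/4}$. If $p\in\mathcal Q$ and $n=pm$ occurs in $\widetilde g(u)$, then $m<e^{3T/8}$. Hence
$$\widetilde g(u)=c_0+\sum_{p\in\mathcal Q}c_pf(p),\qquad c_p=p^{-1/2}\,\widetilde g(u-\log p)\ll e^{-3T/16},$$
where $c_0$ and the $c_p$ involve only the signs at primes outside $\mathcal Q$.

Divide $[0,T/4)$ into cells of equal length $\rho\asymp T^{-1/a}$. By the prime number theorem with the classical error term, the sum of $1/p$ over the primes with $u-\log p$ in a given cell is $\asymp\rho/T$. For $v$ and $u-\log p$ in the same cell, we use
$$g(v)^2\le2\,\widetilde g(u-\log p)^2+2\big(g(v)-\widetilde g(u-\log p)\big)^2.$$
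Multiply by $1/p$, sum over $p$, average over $v$ in the cell, and add up over the cells. By \eqref{eq:incr} and \eqref{eq:trunc}, we obtain
$$\frac1T\int_0^{T/4}g(v)^2\dd v\ll\sum_{p\in\mathcal Q}c_p^2+\mathcal E,\qquad\E\mathcal E\ll\frac1T\int_0^{T/4}\big(\rho^a+e^{-av/2}+e^{-aT/4}\big)\dd v\ll\frac1T,$$
with $\mathcal E\ge0$. In view of \eqref{eq:ms}, $\sum c_p^2\gg T^{-6/N}$ with probability $1-O(T^{-c})$.

This event is determined by the signs outside $\mathcal Q$. On it, \eqref{eq:BE} bounds the conditional probability of $|\widetilde g(u)-w|\le2T^{-\delta}$ by $O(T^{-\delta+3/N})=O(T^{-\delta/2})$. A last use of \eqref{eq:trunc} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:fail}}\label{sec:fail}

\subsection{The strategy}

In this section $g(v)=e^{-v/2}M(e^v)$, and
$$\mathcal M(U)=\frac{(\log U)^{1/2}}U\int_0^Ug(v)^2\dd v,\qquad U\ge2.$$

\begin{proposition}\label{prop:mean}
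We have $\limsup_{U\to\infty}\mathcal M(U)=\infty$ a.s.
\end{proposition}

We first find large excursions of a martingale built from Euler products, and then transfer them to $\mathcal M$. A large value of $\mathcal M(U)$ in turn makes $|g(u)|$ large for most $u$ in a long interval beyond $U$.

We quote Proposition~1 of Harper \cite{H23}, in the form given in \cite[Section~4.2]{BI1}. For large $X$ and every realization,
\begin{equation}\label{eq:H1}
\frac1x\sum_{X<p\le x}M(x/p)^2\gg\frac1{\log X}\int_1^{X^{1/7}}\frac{M(t)^2}{t^2}\dd t,\qquad X^{8/7}\le x\le X^{4/3}.
\end{equation}
Moreover, for $1\le W\le(\log\log X)^{1/100}$, the right-hand side is at least $e^{-2.2W}(\log\log X)^{-1/2}$ with probability $1-O(e^{-0.1W})$. In particular,
\begin{equation}\label{eq:H2}
\PP\{\mathcal M(U_j)<\varepsilon_j\}\to0\qquad\text{whenever }U_j\to\infty\text{ and }\varepsilon_j\to0.
\end{equation}

\subsection{Auxiliary results}

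\begin{lemma}\label{lem:levy}
Let $z_n\uparrow\infty$, and let $C_n$ be events determined by $f$. Suppose that, a.s., $\PP(C_n\mid\F_{z_n})\ge1/2$ for infinitely many $n$. Then a.s.\ infinitely many $C_n$ occur.
\end{lemma}

\begin{proof}
Fix $m$ and put $C=\bigcup_{n\ge m}C_n$. By L\'evy's zero--one law, $\PP(C\mid\F_{z_n})\to\one_C$ a.s. By assumption, the limit is at least $1/2$.
\end{proof}

Put $g_z(v)=e^{-v/2}\sum_{n\le e^v,\ P(n)\le z}f(n)$. By Plancherel's theorem, for $\sigma>-1/2$,
\begin{equation}\label{eq:I}
I_z(\sigma):=\int_0^\infty g_z(v)^2e^{-2\sigma v}\dd v=\frac1{2\pi}\int_\R\frac{|F_z(\sigma+it)|^2}{|1/2+\sigma+it|^2}\dd t.
\end{equation}
Thus $W_z:=I_z(0)\prod_{p\le z}(1+1/p)^{-1}$, indexed by the integers $z\ge100$, is a positive martingale. It satisfies $4/5\le W_{z+1}/W_z\le2$ and $W_z\asymp I_z(0)/\log z$.

\begin{lemma}\label{lem:exc}
Almost surely,
$$\limsup_{z\to\infty}\frac{W_z\,(\log\log z)^{1/2}}{\log\log\log z}=\infty.$$
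\end{lemma}

\begin{proof}
For large $j$, put $K_j=j\log j$ and
$$\tau_j=\inf\{z:W_z\le2^{-j}\},\qquad\tau_j'=\inf\{z\ge\tau_j:W_z\ge K_j2^{-j}\},$$
with $\inf\varnothing=\infty$. Let $B_j=\{\tau_j'\le\tau_{j+1}\}\in\F_{\tau_{j+1}}$.

The variable $W_{100}$ takes finitely many positive values. So, for large $j$, we have $W_{\tau_j}\ge(4/5)2^{-j}$ on $\{\tau_j<\infty\}$. Between $\tau_j$ and $\min(\tau_j',\tau_{j+1})$ the martingale is at most $2K_j2^{-j}$, and outside $B_j$ its final value is at most $2^{-j-1}$. Optional stopping gives $4/5\le1/2+2K_j\PP(B_j\mid\F_{\tau_j})$. Therefore
\begin{equation}\label{eq:Bj}
\PP(B_j\mid\F_{\tau_j})\ge1/(7K_j).
\end{equation}
On $\{\tau_j=\infty\}$ this is trivially true.

Let $y_j=\lceil\exp\exp(4^j(\log j)^{-1/2})\rceil$ and $E_j=\{\tau_j>y_j\}\in\F_{\tau_j}$. Since $g_y=g$ on $[0,\log y]$, we have $W_{y_j}\gg2^{-j}(\log j)^{1/4}\mathcal M(\log y_j)$. By \eqref{eq:H2}, the event $\{W_{y_j}\ge2^{-j}(\log j)^{1/8}\}$ has probability tending to one. Its intersection with $E_j^c$ has probability at most $(\log j)^{-1/8}$, by optional stopping and Markov's inequality. Hence $\PP(E_j)\to1$.

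As $\sum1/K_j=\infty$, the ratio of $\sum_{j\le n}\one_{E_j}/K_j$ to $\sum_{j\le n}1/K_j$ tends to $1$ in $L^1$. So $\sum\one_{E_j}/K_j=\infty$ a.s. By \eqref{eq:Bj} and the conditional Borel--Cantelli lemma, a.s.\ infinitely many of the events $E_j\cap B_j$ occur.

The martingale converges a.s. Where its limit is positive, the lemma is obvious. Where it is zero, all $\tau_j$ are finite. Then on $E_j\cap B_j$ the time $z=\tau_j'$ is finite and exceeds $y_j$. As $x^{1/2}/\log x$ is eventually increasing,
$$\frac{W_z(\log\log z)^{1/2}}{\log\log\log z}\gg K_j2^{-j}\cdot\frac{2^j(\log j)^{-1/4}}j=(\log j)^{3/4}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
For large integers $k$, put
$$z_k=\lfloor\exp(e^k)\rfloor,\qquad\sigma_k=e^{-k}/\log k,\qquad D_k=\{t:e^{-k}\le|t|\le e^k\}.$$
Let $I_{z,k}$ be the part of the last integral in \eqref{eq:I} with $\sigma=\sigma_k$ and $t\notin D_k$. As processes in $z\le z_k$, both $I_z(-e^{-k})$ and $I_{z,k}$ are nonnegative submartingales. By Mertens' estimates, their terminal means are $O(e^k)$ and $O(1)$. Doob's inequality and the Borel--Cantelli lemma show that, a.s., for all large $k$ and all $z\le z_k$,
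\begin{equation}\label{eq:doob}
I_z(-e^{-k})\le k^2e^k\qquad\text{and}\qquad I_{z,k}\le k^2.
\end{equation}

Fix $R\ge1$. For $z_{k-1}<z\le z_k$, let $\mathcal G_z\in\F_z$ be the event that \eqref{eq:doob} holds for this $z$ and that
$$I_z(0)\ge Re^kk^{-1/2}\log k.$$
By Lemma~\ref{lem:exc}, a.s.\ infinitely many $\mathcal G_z$ occur. The function $\log I_z$ is convex. So, on $\mathcal G_z$,
$$I_z(\sigma_k)\ge I_z(0)\Big(\frac{I_z(0)}{I_z(-e^{-k})}\Big)^{1/\log k}\ge e^{-5/2}I_z(0).$$
For large $k$, the set $D_k$ therefore contributes at least $I_z(0)/20$ to $I_z(\sigma_k)$.

By \eqref{eq:pnt}, uniformly in $z'>z$ and $t\in D_k$,
$$\log\Big|\frac{F_{z'}(\sigma_k+it)}{F_z(\sigma_k+it)}\Big|=\sum_{z<p\le z'}f(p)p^{-1/2-\sigma_k}\cos(t\log p)+O(1).$$
Average the last sum against the probability measure on $D_k$ proportional to the integrand in \eqref{eq:I}. Given $\F_z$, the average is symmetrically distributed, so it is nonnegative with probability at least $1/2$. By Jensen's inequality, there is an absolute constant $c_2>0$ such that
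$$\PP\{I_{z'}(\sigma_k)\ge c_2I_z(0)\mid\F_z\}\ge1/2\qquad\text{on }\mathcal G_z.$$

Put $I(\sigma)=\int_0^\infty g(v)^2e^{-2\sigma v}\dd v$. By orthogonality, $I_{z'}(\sigma_k)\to I(\sigma_k)$ in $L^1$ as $z'\to\infty$. Passing to an a.s.\ convergent subsequence and using the reverse Fatou lemma, we obtain
$$\PP\big\{\sigma_k(\log(1/\sigma_k))^{1/2}I(\sigma_k)\ge c_2R\mid\F_z\big\}\ge1/2\qquad\text{on }\mathcal G_z.$$
Since $R$ is arbitrary, Lemma~\ref{lem:levy} gives $\limsup_{\sigma\to0+}\sigma(\log(1/\sigma))^{1/2}I(\sigma)=\infty$ a.s. But if $\mathcal M$ were bounded, we would have
$$I(\sigma)=2\sigma\int_0^\infty e^{-2\sigma U}\int_0^Ug(v)^2\dd v\dd U\ll\frac1{\sigma(\log(1/\sigma))^{1/2}}.\qedhere$$
\end{proof}

\subsection{Completion of the proof}

(a) Fix $K>0$ and $\varepsilon\in(0,1/2)$, and let $R$ be large in terms of $K$ and $\varepsilon$. The event $\{\mathcal M(U)\ge R\}$ belongs to $\F_{e^U}$. By Proposition~\ref{prop:mean}, a.s.\ it occurs for infinitely many integers $U$.

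Suppose that it occurs, and let $10U\le u\le10U/\varepsilon$ and $x=e^u$. As in \cite[Section~4.2]{BI1}, we take $X=x^{3/4}$ in \eqref{eq:H1}. Given $\F_X$, the variable $g(u)$ is a constant plus
$$x^{-1/2}\sum_{X<p\le x}f(p)M(x/p).$$
The coefficients are at most $x^{-1/4}$ in modulus. Since $X^{1/7}\ge e^U$, the conditional variance is $\gg\varepsilon R(\log U)^{-1/2}$. By \eqref{eq:BE}, for large $R$ and $U$,
$$\PP\big\{|g(u)|\le K(\log u)^{-1/4}\mid\F_{e^U}\big\}\le O\big(K(\varepsilon R)^{-1/2}\big)+o(1)\le\varepsilon/2.$$
Integrate over $u$ and apply Markov's inequality. With conditional probability at least $1/2$, the inequality $|g(u)|>K(\log u)^{-1/4}$ holds on a proportion at least $1-2\varepsilon$ of $[0,10U/\varepsilon]$. By Lemma~\ref{lem:levy}, a.s.\ this happens for infinitely many $U$. Letting $K\to\infty$ and $\varepsilon\to0$ along sequences proves (a).

(b) Put $r(u)=b(e^u)e^{-u/2}(\log u)^{1/4}$ for $u\ge2$. Suppose first that, for some $K_0$, the set $\{u:r(u)\le K_0\}$ has lower density $d>0$. By (a), a.s., for every $K$ the set $\{x:|M(x)|/b(x)>K\}$ has upper logarithmic density at least $d$. This excludes weak convergence to a probability measure.

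Otherwise there are deterministic $U_i\to\infty$ such that $\{u:r(u)\le i\}$ occupies a proportion at most $1/i$ of $[0,U_i]$. By \eqref{eq:first},
$$\E\Big[\frac1{U_i}\int_0^{U_i}\min\Big(1,\frac{|M(e^u)|}{b(e^u)}\Big)\dd u\Big]\to0.$$
By Fatou's lemma, the lower limit of the expression in brackets is zero a.s. Hence any limiting logarithmic distribution is concentrated at $0$.\qed

\section{Proof of Corollary~\ref{cor:leg}}\label{sec:leg}

Put $a_+(r)=\sin(2\pi r)$ and $a_-(r)=1-\cos(2\pi r)$. Fix $\alpha$, and choose $p$ uniformly among the primes up to $x$ in one of the classes $\pm1$ modulo $4$. By Theorem~4, Corollary~2 and the proof of Corollary~3 in \cite{Ka1}, as $x\to\infty$ the variable $\pi p^{-1/2}L(\alpha,p)$ converges in distribution to
$$\sum_{n\ge1}\frac{f^*(n)a_\pm(n\alpha)}n=\alpha^{1/2}g^*_{h_\pm}\big(\log(1/\alpha)\big),\qquad h_\pm(v):=e^{v/2}a_\pm(e^{-v}).$$
We have $h_\pm(v)\ll e^{-|v|/2}$ and $h_\pm'(v)\ll e^{-v/2}$. Therefore $\osc_\delta h_\pm(v)\ll\min(\delta e^{-v/2},e^{-|v|/2})$, and the integral of this bound is $O(\delta^{1/2})$. So $h_\pm$ is admissible, with $\kappa=0$ and $a=1/2$.

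By Theorem~\ref{thm:sym}(a), each limit variable is positive with probability $1/2+O((\log(1/\alpha))^{-c})$, and the same estimate holds for the probability that it is nonnegative. The portmanteau theorem, applied to $(0,\infty)$ and $[0,\infty)$, gives the corollary.\qed

\end{document}
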